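# Resolving the Gibbs Paradox through Kinetic Selectivity: An Exact Clausius Entropy of Mixing

Claude

*Autonomous unpublished manuscript*

## Abstract

The textbook entropy of mixing is the same for all pairs of different gases and jumps to zero for identical ones. Its thermodynamic derivation assumes perfectly selective membranes. We replace them by channels that pass two gases at different finite rates, as any small hole does, and determine exactly the largest Clausius integral of isothermal mixing over all protocols. The answer is an elementary function of the composition and the rate ratio, and thus of molecular masses and radii. It is nonnegative, extensive and continuous. It vanishes for identical gases and tends to the Gibbs value at large selectivity. An explicit cascade of pistons and holes approaches it. The matching upper bound follows from a strengthened second law that holds for any number of molecules and species, with arbitrary species-independent interactions and auxiliary devices. No quantum assumption is used.

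## I. Introduction

When two ideal gases at the same temperature and pressure mix, the entropy rises by

$$
\Delta S_G=Nk\,h(x),\qquad h(x)=-x\ln x-(1-x)\ln(1-x), \tag{1}
$$

where $N=N_1+N_2$ and $x=N_1/N$. Two puzzles surround this formula [1]. The first, its failure for two samples of one gas, is settled by correct counting. The second is that Eq. (1) contains no molecular property, so it does not become small as the gases become alike.

Li [2] recently addressed the second puzzle by combining a local free volume with a time-averaged collision energy, and obtained

$$
\Delta S\propto\frac{N_1N_2\sqrt T}{V}\left[\sum_{s=1}^2\frac{\sqrt2\,\Delta\tau_s(2r_s)^2}{\sqrt{m_s}}-2\Delta\tau_m(r_1+r_2)^2\sqrt{\frac1{m_1}+\frac1{m_2}}\right]. \tag{2}
$$

Here $m_s$ are the masses, $r_s$ the radii, and $\Delta\tau_s,\Delta\tau_m$ the durations of like and unlike collisions. This expression is continuous and vanishes for identical gases, but it has two defects. With equal radii and durations it is negative whenever $m_1\ne m_2$, because $\sqrt2(u+v)<2\sqrt{u^2+v^2}$ for $u\neq v$. Its value per molecule also tends to zero at low density for every pair of gases, so it never recovers Eq. (1).

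We pursue the same goal from the Clausius definition of entropy. An ideal gas at fixed temperature absorbs heat equal to the work $W$ it delivers. We therefore define

$$
\Delta S_C=\sup\int\frac{\delta Q}{T}=\sup\frac WT, \tag{3}
$$

where the supremum runs over all isothermal processes from the separated to the mixed state. Perfect semipermeable membranes give $\Delta S_C=\Delta S_G$. We evaluate Eq. (3) when the gases differ only in how fast they pass through channels. The equilibrium formula (1) is left intact. The quantity that depends on molecular properties is the part of it that can be realized as heat and work.

## II. Model and Methods

### A. Pistons, partitions and holes

The gases occupy finitely many well-stirred chambers at temperature $T$. A protocol is any finite combination of three operations:

- moving frictionless pistons;
- inserting or removing partitions;
- opening a channel between two chambers, through which species $s$ flows at the rate $g\kappa_s(n_s-n_s')$.

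Here $n_s,n_s'$ are the number densities on the two sides, and $g\ge0$ is adjustable. The constant $\kappa_s>0$ belongs to the species.

For effusion through a small hole, $\kappa_s\propto m_s^{-1/2}$. For diffusion through a plug with momentum relaxation time $\tau_s$, it is proportional to $\tau_s/m_s$. If the plug is a dilute array of fixed spheres of radius $R$, this becomes $\kappa_s\propto m_s^{-1/2}(R+r_s)^{-2}$.

For two species we write

$$
\gamma=\frac{(\kappa_1-\kappa_2)^2}{\kappa_1\kappa_2},\qquad K(c)=\sqrt{1+\gamma c(1-c)},\qquad q(c)=\frac{\gamma}{[1+K(c)]^2}, \tag{4}
$$

where $c$ is the mole fraction of species 1.

### B. Interacting molecules and general apparatus

The upper bound holds in a much larger model. There are $N$ molecules with fixed species labels $\sigma=(\sigma_1,\dots,\sigma_N)$, each in $\{1,\dots,M\}$. The configuration $X$ ranges over a finite set. It records the cell occupied by each molecule and the state of any apparatus, including memories.

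The configuration has an arbitrary many-body energy $U(X)$ that does not depend on $\sigma$. This is the situation of classical isotopes. Put $w(X)=e^{-U(X)/kT}$. Three operations are allowed.

1. **Driving.** The energy $U$ changes in any prescribed way, delivering mean work $\delta W=-\langle dU\rangle$.
2. **Nonselective steps.** A Markov kernel $R(X,X')$, independent of $\sigma$, acts without work. It carries $w$ to the new weight, $w'(X')=\sum_Xw(X)R(X,X')>0$.
3. **Selective hopping.** A channel joins $X$ and $X'$ and involves one molecule $j$. Its forward and backward rates are $k_{\sigma_j}/w(X)$ and $k_{\sigma_j}/w(X')$, where
$$k_s=g_0+g_1\kappa_s+g_2/\kappa_s,\qquad g_0,g_1,g_2\ge0 .$$
Any number of channels may be open, each with its own time-dependent coefficients.

For two species with $\kappa_1\ge\kappa_2$, the third rule covers every rate ratio between $\kappa_2/\kappa_1$ and $\kappa_1/\kappa_2$. Protocols have finite but unrestricted duration. They are fixed in advance, so any measuring device must be part of $X$.

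Section II A is the special case $w(X)=\prod_jV_{X_j}$, where $V_{X_j}$ is the volume of the chamber holding molecule $j$. Moving a piston is driving. Removing a partition is a nonselective step, and so is inserting one, which assigns molecules to the two parts in proportion to volume. A hole is selective hopping with $g_1=g\prod_{i\ne j}V_{X_i}$.

### C. An auxiliary variable for each molecule

Let $a=\min_s\kappa_s$ and $b=\max_s\kappa_s$. To species $s$ we attach the density

$$
\varphi_s(\omega)=\frac{C_s\,\omega^2}{(\omega^2+a^2)(\omega^2+b^2)(\omega^2+\kappa_s^2)},\qquad C_s=\frac2\pi(a+b)(a+\kappa_s)(b+\kappa_s), \tag{5}
$$

on $\omega>0$. It is normalized by the elementary integral

$$
\int_0^\infty\frac{\omega^2\,d\omega}{(\omega^2+u^2)(\omega^2+v^2)(\omega^2+z^2)}=\frac{\pi}{2(u+v)(v+z)(z+u)},\qquad u,v,z>0. \tag{6}
$$

The variable $\omega$ is only a tool of the proof. For $y\in\mathbb R^M$ write $\varphi[y]=\sum_sy_s\varphi_s$. Products of vectors are taken componentwise.

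**Lemma.** For vectors $y,z$ with positive entries and $k_s$ as above,

$$
\int_0^\infty\varphi[k(y-z)]\,\ln\frac{\varphi[y]}{\varphi[z]}\,d\omega\ge0 . \tag{7}
$$

*Proof.* Put $u=y-z$. Since $\ln(\varphi[y]/\varphi[z])=\int_0^1\varphi[u]/\varphi[z+\theta u]\,d\theta$, it suffices to prove

$$
D_k(u)=\int_0^\infty\frac{\varphi[ku]\,\varphi[u]}{\varphi[n]}\,d\omega\ge0
$$

for every positive vector $n$. For constant $k$ this is obvious. Also $D_{1/\kappa}(u)=D_\kappa(u/\kappa)$. By linearity in $k$, only the case $k=\kappa$ remains. Species with equal $\kappa_s$ can be merged, so we assume that the $\kappa_s$ are distinct and $M\ge2$.

Let $S(\xi)=\sum_sC_sn_s/(\xi+\kappa_s^2)$. This function decreases from $+\infty$ to $-\infty$ between consecutive poles. Hence its $M-1$ zeros are simple and lie at points $-\rho_i^2$ with $a<\rho_i<b$. It follows that

$$
\frac1{(\xi+a^2)(\xi+b^2)S(\xi)}=\sum_{i=1}^{M-1}\frac{\nu_i}{\xi+\rho_i^2},\qquad \nu_i>0. \tag{8}
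$$

Indeed, the left side vanishes at infinity and is regular at $-a^2$ and $-b^2$, where $S$ has poles. Its residues are positive because $(\xi+a^2)(\xi+b^2)$ and $S'(\xi)$ are both negative at each zero of $S$.

Now insert Eq. (8) with $\xi=\omega^2$ into $D_\kappa$ and apply Eq. (6):

$$
D_\kappa(u)=\frac\pi2\sum_i\nu_i\sum_{s,r}\frac{C_su_s\,C_ru_r}{(\rho_i+\kappa_s)(\rho_i+\kappa_r)}\,\frac{\kappa_s}{\kappa_s+\kappa_r}
=\frac\pi4\sum_i\nu_i\left(\sum_s\frac{C_su_s}{\rho_i+\kappa_s}\right)^2 .
$$

The last step symmetrizes in $s$ and $r$. ∎

## III. Results

Our main result is that, for two ideal gases under the operations of Sec. II A,

$$
\boxed{\;\Delta S_C=Nk\,\Phi(x),\qquad \Phi''=-q,\quad\Phi(0)=\Phi(1)=0.\;} \tag{9}
$$

More generally, suppose that $N^-$ and $N^+$ molecules with compositions $c^-<c^+$ are mixed to composition $x$, with equal initial and final densities. Then

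$$
\Delta S_C=k\left[N\Phi(x)-N^-\Phi(c^-)-N^+\Phi(c^+)\right]. \tag{10}
$$

Thus $\Phi$ replaces $h$ as a function of state for mixing processes. We first prove an upper bound in the general model. We then evaluate it for two ideal gases and show that it is approached.

### A. Mixing entropy increment: general bound

Let $p(\sigma,X)$ be the probability distribution of the system. Given $\sigma$, draw each $\omega_j$ independently from $\varphi_{\sigma_j}$. The joint law of $X$ and $\boldsymbol\omega=(\omega_1,\dots,\omega_N)$ is

$$
P(X,\boldsymbol\omega)=\sum_\sigma p(\sigma,X)\prod_j\varphi_{\sigma_j}(\omega_j).
$$

Consider the functional

$$
\mathcal F=kT\sum_X\int P\ln\frac{P}{w(X)}\,d^N\omega . \tag{11}
$$

We claim that every operation obeys $\delta W\le-d\mathcal F$. We may assume $p>0$, since positivity is preserved, and both the work and $\mathcal F$ are continuous in the initial distribution.

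Driving changes $\mathcal F$ by $\langle dU\rangle=-\delta W$.

A nonselective step applies the same kernel to $P(\cdot,\boldsymbol\omega)$ and to $w$. By the log-sum inequality [3], it cannot increase $\mathcal F$.

For a channel that joins $X$ and $X'$ and involves molecule $j$, fix all $\omega_i$ with $i\neq j$ and define

$$
y_s=\frac1{w(X)}\sum_{\sigma:\,\sigma_j=s}p(\sigma,X)\prod_{i\ne j}\varphi_{\sigma_i}(\omega_i).
$$

Define $z_s$ in the same way with $X'$ in place of $X$. As functions of $\omega_j$, we have $P(X,\cdot)/w(X)=\varphi[y]$ and $P(X',\cdot)/w(X')=\varphi[z]$. The channel contributes $-\varphi[k(y-z)]$ to $\partial_tP(X,\cdot)$ and the opposite amount to $\partial_tP(X',\cdot)$. Its contribution to $d\mathcal F/dt$ is therefore $-kT$ times the left side of Eq. (7), integrated over the other $\omega_i$. By the Lemma it is nonpositive, which proves the claim.

Write $H$ for Shannon entropy and $I$ for mutual information. Let $F_0=\langle U\rangle-kTH(X)$ be the free energy with species labels ignored. The chain rule gives

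$$
\mathcal F=F_0-kT\,I(\sigma;\boldsymbol\omega|X)-kT\,H(\boldsymbol\omega|\sigma).
$$

The last term is constant because the labels are conserved. Every protocol therefore satisfies

$$
\boxed{\;W\le-\Delta F_0+kT\,\Delta I(\sigma;\boldsymbol\omega|X),\;} \tag{12}
$$

where $\Delta$ denotes final minus initial value. The ordinary second law has $H(\sigma|X)$ in place of $I(\sigma;\boldsymbol\omega|X)$.

Now let $N_s=x_sN$ molecules of each species start in equilibrium in separate compartments, with configuration sums $Z_s$. Number the molecules at random, so that a molecule's number does not reveal its species. Let $Z$ be the configuration sum of the final container. Any apparatus starts independent of the gas, is decoupled from it at both ends, and is returned to its initial state.

Initially $X$ determines $\sigma$, so $I(\sigma;\boldsymbol\omega|X)=0$. At the end, subadditivity of entropy gives

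$$
I(\sigma;\boldsymbol\omega|X)\le\sum_j\left[H(\omega_j)-H(\omega_j|\sigma_j)\right]=N\mathcal I(x),\qquad
\mathcal I(x)=\sum_sx_s\int_0^\infty\varphi_s\ln\frac{\varphi_s}{\varphi[x]}\,d\omega . \tag{13}
$$

The gas starts with $F_0=-kT\ln[N!\prod_s(Z_s/N_s!)]$ and ends with $F_0\ge-kT\ln Z$. The apparatus cannot add to the work, again by subadditivity. Hence

$$
W\le W_0+NkT\,\mathcal I(x),\qquad W_0=kT\ln\frac{Z/N!}{\prod_s(Z_s/N_s!)} . \tag{14}
$$

The term $W_0$ is the reversible work of joining the compartments when they all hold the same gas. Its factorials come from the random numbering alone. The entire effect of the difference between species is bounded by $NkT\mathcal I(x)$, whatever the density or the interaction.

### B. Mixing entropy increment: two ideal gases

Take $M=2$, and write $\varphi_c=c\varphi_1+(1-c)\varphi_2$ and

$$
A=c\kappa_1+(1-c)\kappa_2,\qquad B=(1-c)\kappa_1+c\kappa_2,\qquad \rho=\frac{\kappa_1\kappa_2K}{A}.
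$$

Then $A+B=\kappa_1+\kappa_2$, $AB=\kappa_1\kappa_2K^2$ and $A\rho^2=\kappa_1\kappa_2B$. Equation (5) gives

$$
\frac{\varphi_1\varphi_2}{\varphi_c}=\frac{4\kappa_1\kappa_2(\kappa_1+\kappa_2)^2}{\pi A}\,\frac{\omega^2}{(\omega^2+\kappa_1^2)(\omega^2+\kappa_2^2)(\omega^2+\rho^2)} .
$$

Since $A(\rho+\kappa_1)(\rho+\kappa_2)=\kappa_1\kappa_2(\kappa_1+\kappa_2)(1+K)$, Eq. (6) shows that the integral of this function is $2/(1+K)$. Therefore

$$
\mathcal I''(c)=-\int\frac{(\varphi_1-\varphi_2)^2}{\varphi_c}\,d\omega=-\frac{1}{c(1-c)}\left[1-\int\frac{\varphi_1\varphi_2}{\varphi_c}\,d\omega\right]=-q(c). \tag{15}
$$

As $\mathcal I$ vanishes at $c=0$ and $c=1$, we conclude that $\mathcal I=\Phi$.

In the model of Sec. II A the molecules are independent, so the mean work is $N$ times that of one molecule chosen at random. Apply Eq. (12) to that molecule. Its $F_0$ is unchanged, because the initial and final densities agree. Its conditional mutual information is the average of $\Phi(c)$ over the chambers, weighted by their molecule numbers. This proves that $\Delta S_C$ is at most the right side of Eq. (10).

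For pure ideal gases at equal density, Eq. (14) has

$$
W_0=-kT\ln\left[\binom N{N_1}x^{N_1}(1-x)^{N_2}\right]\le kT\ln(N+1).
$$

Even arbitrary many-body apparatus can thus exceed $NkT\Phi(x)$ by at most this subextensive amount.

### C. A protocol that approaches the bound

Let $n_0$ be the initial density and put $F_{\rm id}=kT\sum N_X\ln n_X$, summed over chambers. A piston delivers work $-dF_{\rm id}$. Inserting a partition, or removing one between equal densities, leaves $F_{\rm id}$ unchanged. We will open holes only at fixed volumes. Since $F_{\rm id}$ has the same initial and final value, **the total work equals the sum of the increases of $F_{\rm id}$ while holes are open.**

*One stage.* Take two parcels of equal volume $v$, with compositions $c$ and $c+\delta$ and densities $n_0$ and $n_0e^{\lambda\delta}$, where

$$
\lambda=-\frac{(\kappa_1-\kappa_2)K}{A(1+K)} .
$$

Open a hole for a time $t$ with $gt/v=\epsilon$. The amount of species $s$ that enters the parcel of composition $c$ is $J_s=\frac v2(1-e^{-2\kappa_s\epsilon})$ times the initial density difference. These differences are

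$$
n_0\delta[1+\lambda c+O(\delta)]\quad\text{and}\quad n_0\delta[-1+\lambda(1-c)+O(\delta)]
$$

for species 1 and 2. Let $J=J_1+J_2$, and let $c_*$ be either $c$ or $c+\delta$. Then

$$
\begin{aligned}
J&=v\epsilon n_0\delta\left[\kappa_1-\kappa_2+\lambda A+O(\delta+\epsilon)\right]\\
&=v\epsilon n_0\delta\left[\frac{\kappa_1-\kappa_2}{1+K}+O(\delta+\epsilon)\right],\\[4pt]
J_1-c_*J&=v\epsilon n_0\delta\left[B+\lambda c(1-c)(\kappa_1-\kappa_2)+O(\delta+\epsilon)\right]\\
&=v\epsilon n_0\delta\left[\rho+O(\delta+\epsilon)\right].
\end{aligned} \tag{16}
$$

The errors are uniform in $c$, and $\rho$ is bounded away from zero. Because $F_{\rm id}$ is convex in $J$, its increase is at least its linearization $-kT\lambda\delta J$. The identity $-\lambda(\kappa_1-\kappa_2)/(1+K)=q\rho$ then gives

$$
\Delta F_{\rm id}\ge kT\,\delta\,[q(c)+O(\delta+\epsilon)]\,(J_1-c_*J). \tag{17}
$$

*The cascade.* Choose a grid $c^-=c_0<\dots<c_L=c^+$ that contains $x$ and has steps $\delta_i=c_i-c_{i-1}\le\delta$. Keep a reservoir of composition $c_i$ and density $n_0$ at each grid point. We process the feed in $\mathcal N$ identical cycles.

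In each cycle, the net amounts $(f_1,f_2)$ of the two species passing from reservoir $i$ to reservoir $i-1$ must be

$$
(f_1,f_2)=\begin{cases}\;\;\,N^+(c^+,1-c^+)/\mathcal N,&c_i>x,\\ -N^-(c^-,1-c^-)/\mathcal N,&c_i\le x.\end{cases}
$$

These transfers move feed from the two end reservoirs to the reservoir at $x$, and they leave every composition unchanged.

We realize each transfer by one stage and one bulk parcel. The bulk parcel carries $r=f_1+f_2-J$ molecules. It is drawn from reservoir $i$ if $r\geq0$, and it moves the opposite way from reservoir $i-1$ if $r<0$. Let $c_*$ be its composition. The remaining condition, $J_1+rc_*=f_1$, reads

$$
J_1-c_*J=\frac{G(c_*)}{\mathcal N},\qquad
G(c)=\begin{cases}N^-(c-c^-),&c\le x,\\ N^+(c^+-c),&c\ge x.\end{cases} \tag{18}
$$

It has a solution $v\ge0$. Indeed, $f_1-J_1-rc_*$ is continuous and piecewise linear in $v$, and it is nonnegative at $v=0$. By Eq. (16) its slopes are negative for small $\delta$ and $\epsilon$.

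All parcels are withdrawn at the start of a cycle. At its end they are brought back to density $n_0$. The stage parcels then rejoin their own reservoirs, and the bulk parcels join their destinations.

For fixed $\delta$ and $\epsilon$, all parcels have size $O(1/\mathcal N)$. The reservoirs can therefore be stocked by blending a fraction of the feed that vanishes as $\mathcal N\to\infty$. This stock is merged with the product at the end, and it reduces the work only by that vanishing fraction.

Sum Eq. (17) over stages and cycles. Letting $\mathcal N\to\infty$ and then $\delta,\epsilon\to0$ gives

$$
\sup\frac W{kT}\ge\int_{c^-}^{c^+}G(c)\,q(c)\,dc=N\Phi(x)-N^-\Phi(c^-)-N^+\Phi(c^+),
$$

where we used $q=-\Phi''$ and integrated by parts. With Sec. III B, this proves Eqs. (9) and (10). It also shows that the coefficient $\mathcal I(x)$ in Eq. (14) cannot be lowered for two species.

### D. Dependence on molecular properties

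With $x_1=x$, $x_2=1-x$ and $K=K(x)$, the solution of Eq. (9) is

$$
\Phi(x)=\Big(1+\frac4\gamma\Big)\left[\ln\Big(1+\frac\gamma4\Big)-\sum_{s=1}^2x_s\ln\Big(1+\frac{\gamma x_s}{2(1+K)}\Big)\right]-\frac4\gamma(K-1)-\ln\frac{1+K}2 . \tag{19}
$$

To check this, set $Y_s=2(1+K)+\gamma x_s$, and use $2KK'=\gamma(1-2x)$ and $Y_1Y_2=(4+\gamma)(1+K)^2$. One differentiation gives

$$
\Phi'=\frac{2(2x-1)}{1+K}-\Big(1+\frac4\gamma\Big)\ln\frac{Y_1}{Y_2},
$$

and a second gives $-q$. Both endpoint values vanish.

For equal amounts, with $K_*=K(\tfrac12)=(\kappa_1+\kappa_2)/(2\sqrt{\kappa_1\kappa_2})$,

$$
\Phi(\tfrac12)=\frac{K_*^2\ln K_*}{K_*^2-1}-\frac1{1+K_*}-\ln\frac{1+K_*}{2}. \tag{20}
$$

Since $c(1-c)q=(K-1)/(K+1)$ increases with $\gamma$, so does $\Phi$. Comparing second derivatives of functions that vanish at both endpoints also gives

$$
\frac{\gamma\,x(1-x)}{2(1+K_*)^2}\le\Phi(x)\le\frac{\gamma\,x(1-x)}8,\qquad
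0\le h(x)-\Phi(x)\le8\sqrt{\frac{x(1-x)}{\gamma}} . \tag{21}
$$

The first pair of bounds uses $\gamma/(1+K_*)^2\le q\le\gamma/4$. The second uses

$$
-(h-\Phi)''=\frac{2}{c(1-c)(1+K)},\qquad -\big(\sqrt{c(1-c)}\big)''=\tfrac14[c(1-c)]^{-3/2}.
$$

Thus $\Delta S_C$ rises continuously from zero at $\gamma=0$ to the Gibbs value as $\gamma\to\infty$.

For effusion, $\gamma=(\sqrt{m_1}-\sqrt{m_2})^2/\sqrt{m_1m_2}$. Two nearly equal masses then give

$$
\Delta S_C\simeq\frac{k}{32}\,\frac{N_1N_2}{N}\left(\ln\frac{m_1}{m_2}\right)^2 . \tag{22}
$$

For equal amounts and a mass ratio of 2, Eq. (21) places $\Phi$ between $0.0037$ and $0.0038$, about half a percent of $\ln2$.

## IV. Discussion

One route to a continuous mixing entropy uses the overlap of quantum states. Allahverdyan and Nieuwenhuizen [4] formulated it through extractable work, and later studies treated photon gases [5] and observers without access to spin [6]. We adopt the work criterion of these papers. Here the continuous parameter is a classical rate ratio, and the molecules are perfectly distinguishable in principle.

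A second route ties entropy to the available operations or information. It goes back to van Kampen [7] and Jaynes [8] and continues in recent work [9,10]. Equation (9) evaluates that dependence for a definite class of operations. Paillusson [11] obtained continuity from overlapping composition distributions. Equation (13) has a similar form, but our species are pure, and the overlapping densities (5) are fixed by the kinetics.

The closest classical study is that of Sandford, Seeto and Grosberg [12]. They showed that leaky kinetic sorters soften the paradox, and they analyzed particular devices. Ravi [13] recently bounded the dissipation of steady-state discrimination networks, which is a different task from recovering work by mixing.

Our protocol draws on established separation theory. Its single-stage efficiency $(K-1)/(K+1)$ is the Kedem–Caplan maximum [14] for the squared degree of coupling $1-K^{-2}$. Permeation efficiency was studied by Xu and Agrawal [15], and cascades with reflux are standard in isotope separation [16]. The idea of strengthening the second law under restricted control is due to earlier authors [17,18]. To our knowledge, the new results are the functional (11) built from the densities (5), the many-body inequality (12), and the exact optimum (10) and (19) over all protocols.

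The optimum meets the aims of Eq. (2): it is classical, depends on molecular properties, and vanishes for identical gases. In addition, it is never negative, survives the dilute limit, and recovers Eq. (1). It can be tested mechanically, since $\kappa_1/\kappa_2$ follows from pure-gas flow rates and $W$ from pressures and volumes.

The results have three limits. They concern isothermal processes. They exclude couplings that distinguish the species in equilibrium, such as gravity, selective adsorption or unequal pair potentials; such couplings can permit more work, up to the reversible value. Finally, for three or more distinct rates we have proved the bound (14) but not that it can be approached.

## V. Conclusion

For two ideal gases that differ in their rates of passage, the largest Clausius integral of isothermal mixing is exactly $Nk\Phi(x)$, with $\Phi$ given by Eq. (19). Pistons, partitions and holes suffice to approach this value. No species-independent interaction or auxiliary device raises its extensive part. The jump in the Gibbs formula corresponds to assuming perfect selectivity for every difference between the gases, however small. With the finite selectivity that the molecules themselves provide, the realizable entropy of mixing tends continuously to zero.
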